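\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\bs}{\backslash}
\newcommand{\s}{\medskip\noindent}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
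\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Kloosterman Sums on Split Groups and Logarithmic Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Kloosterman sums attached to the longest Weyl element of a split reductive group over a $p$-adic field have a nontrivial bound at every level. This contains the main theorem of Cai, Liu, Yang and Yang, without its counting hypothesis or its restriction on $p$, and it reproves a later theorem of Cai, Chai, Liu and Yang. One of the two terms of the phase is the logarithmic derivative of a single matrix coefficient along a principal unipotent subgroup. The power saving then comes from an elementary estimate for polynomials in one variable.
\end{abstract}

\subjclass[2020]{Primary: 11L05; Secondary: 22E35, 22E50}
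\keywords{Kloosterman sums, split groups, principal nilpotent elements}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection{Kloosterman sums}

The geometric side of the Kuznetsov formula is built from Kloosterman sums. Many applications, both global and local, require a bound for these sums that saves a power over the trivial one.

Throughout, $F$ is a finite extension of $\BQ_p$, with valuation ring $\CO$, prime ideal $\fp$ and $q=\#(\CO/\fp)$. We take a split connected reductive group $G$ over $F$, a split maximal torus $A$ and a Borel subgroup $B=AN$, whose modulus character is $\delta$. We fix a representative $\dot w_0$ of the longest Weyl element, a generic character $\psi$ of $N$, and a compact open subgroup $K\subset G$ with $\psi$ trivial on $N\cap K$. The Kloosterman sum at $t\in A$ is the finite sum
\[
\Kl(t)=\sum_{[n_1\dot w_0tn_2]\in X_K(\dot w_0t)}\psi(n_1)\psi(n_2),\qquad
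X_K(\dot w_0t)=(N\cap K)\bs(N\dot w_0tN\cap K)/(N\cap K).
\]
By a formula of D\k{a}browski and Reeder \cite{DR98}, the number of terms is at most $\delta(t)^{-1/2}$, up to constants and logarithmic factors. A \emph{nontrivial bound}, in the terminology of \cite{CCL26}, is an estimate $|\Kl(t)|\ll\delta(t)^{-1/2+\varepsilon}$ on $A\cap G^{\mathrm{der}}$ for some $\varepsilon>0$. The constant is allowed to depend on $p$.

\begin{example}
For $G=\SL_2(\BQ_p)$, $K=\SL_2(\BZ_p)$ and the usual $\psi$ and $\dot w_0$, the element $t=\mathrm{diag}(p^r,p^{-r})$ gives the classical sum $S(1,1;p^r)$. The estimates of Sali\'e \cite{Sal32} and Weil \cite{Wei48} allow $\varepsilon=1/4$.
\end{example}

In higher rank, Stevens \cite{Ste87} used a torus action to extract classical Kloosterman sums from $\Kl(t)$, which leaves a counting problem. Miao \cite{Mia22} followed this route for $\GL_n(\BQ_p)$. Blomer and Man \cite{BM22} and Linn \cite{Lin24} treated $\GL_n$ through the stratification in \cite{DR98}. Cai, Chai and Liu \cite{CCL26} extended Stevens' reduction to split groups.

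The main theorem of Cai, Liu, Yang and Yang \cite[Theorem 1.3]{CLYY26} concerns the sums $\Kl_d$ attached to the principal congruence subgroups $K_d$. It states that $\Kl_d$ has a nontrivial bound for all large $d$, provided that $G$ is semisimple and simply connected, that $p$ does not divide the determinant of the Cartan matrix, and that certain Pl\"ucker-constrained sets $S_r$ satisfy $|S_r|\ll q^{(1-\varepsilon)\sum r_i}$ for some $\varepsilon>0$. They check the last condition for several groups of small rank, including $G_2$.

Cai, Chai, Liu and Yang \cite{CCLY26} then proved the bound for $|S_r|$ in general by means of the Casselman--Shalika formula. Combining it with \cite{CLYY26} and the germ expansion of \cite{CCL26}, they obtained nontrivial bounds for all split reductive groups and all levels.

\subsubsection{Main results}

The purpose of this paper is to prove these bounds for Kloosterman sums by a short direct argument. Let $\Phi^+$ be the set of positive roots, and put
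\[
M=\max\Bigl\{8,\ 2\sum_{\gamma\in\Phi^+}\hgt(\gamma)\Bigr\}.
\]

\begin{thm}\label{main}
Let $G$, $\dot w_0$, $\psi$ and $K$ be as above, and let $0<\varepsilon<1/M^2$. There is a constant $C>0$ such that
\[
|\Kl(t)|\,\delta(t)^{1/2-\varepsilon}\le C,\qquad t\in A.
\]
\end{thm}

The character $\psi$ is trivial on $N\cap K_d$ once $d$ is large. Taking $K=K_d$, we get the conclusion of \cite[Theorem 1.3]{CLYY26} with no assumption on $p$ or on the sets $S_r$.

\begin{cor}\label{cor-main}
For every split reductive group $G$ and every $p$, the sum $\Kl_d$ has a nontrivial bound for all sufficiently large $d$.
\end{cor}

For $G_2$ one has $M=32$, and we recover \cite[Theorem 4.6]{CLYY26} with any $\varepsilon<1/1024$. Theorem \ref{main} also applies to each standard Levi subgroup of $G$. It therefore verifies the hypothesis of \cite[Theorem 1.2]{CCL26}, from which \cite{CLYY26} and \cite{CCLY26} deduce the regularity of Bessel distributions.

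The existence of some $\varepsilon>0$ is \cite[Theorem 1.1]{CCLY26}, so our contribution is the proof. We have not optimized the exponent, and for $\GL_n$ it is weaker than that of \cite{Lin24}.

\subsubsection{The proof}

Write $\psi=\psi_F\circ\lambda$, where $\lambda:N\to F$ is the sum of the simple root coordinates. We use one regular function $D$ on $G$, which satisfies $|D(n_1\dot w_0tn_2)|=\delta(t)$, and one principal nilpotent element $Y$. They define polynomials
\[
P_g(s)=D(g\exp(sY)),\qquad g\in G.
\]
The proof consists of two averages.

\s{\bf (Step 1)} Averaging over a one-dimensional torus replaces the summand $\psi(n_1)\psi(n_2)$ by the weight $\max\{1,|\lambda(n_2)|\}^{-\eta}$, for a small $\eta>0$. It remains to show that $\lambda(n_2)$ is usually large when $\delta(t)$ is small.

\s{\bf (Step 2)} For $g=n_1\dot w_0tn_2$, the number $\lambda(n_2)$ is a constant multiple of $P_g'(0)/P_g(0)$. Moreover, no $P_g$ is the zero polynomial. A nonzero polynomial has a large logarithmic derivative at most of the points where it is small (Lemma \ref{lem-log}). Averaging over $g\mapsto g\exp(sY)$ therefore saves a power of $\delta(t)$.

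\begin{example}
Take $G=\SL_3$ and $Y=E_{21}+E_{32}$. Up to a constant factor,
\[
D(g)=g_{31}^2(g_{21}g_{32}-g_{22}g_{31})^2,\qquad
P_g=\varphi_3^2(\varphi_2\varphi_3'-\varphi_2'\varphi_3)^2,
\]
where $\varphi_i(s)=g_{i1}+g_{i2}s+g_{i3}s^2/2$. Here $P_g\neq0$ because two linearly independent polynomials have a nonzero Wronskian.
\end{example}

Apart from the structure theory of $G$, the only result we quote is the convergence of the standard intertwining integral (Theorem \ref{thm-GK}). It supplies the trivial bound, a role played in \cite{CLYY26} by the finer formula of \cite{DR98}. The homogeneity and growth estimates for Pl\"ucker coordinates, the reductions to level zero and to shallow fibres, the perturbation map and the normal forms of \cite{CLYY26} are not needed. Neither are the Weil bound, the Casselman--Shalika formula and the germ expansion.

Several of the ideas have earlier sources. Step 1 is a one-parameter version of Stevens' trick, and Lemma \ref{lem-osc} is the stationary phase argument that goes back to Sali\'e. The relation between Kloosterman sets and intertwining integrals comes from \cite{DR98}. The $P_g$ are products of tau functions of the nilpotent Toda lattice, and their nonvanishing is known in that theory \cite{FH91} and in the theory of Miura opers \cite{Fre04}. Estimates of the same kind as the outcome of Step 2 occur in the study of Whittaker periods, in the work of Sakellaridis and Venkatesh \cite[\S6.3]{SV17} and of Beuzart-Plessis \cite[Appendix B]{BP20}. We do not rely on any of these results.

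\section{A Pl\"ucker coordinate}\label{sec-D}

The absolute value and the Haar measure on $F$ are the standard ones, so that $\vol(\CO)=1$. We normalize $dn$ by $\vol(N\cap K)=1$. Implied constants may depend on $F$, $G$, $\dot w_0$, $\psi$, $K$ and on fixed exponents and degrees.

\subsection{The trivial bound}

Let $\fg=\bar\fn\oplus\fa\oplus\fn$ be the triangular decomposition of the Lie algebra of $G$, let $\fb=\fa\oplus\fn$, and let $\pr:\fg\to\fn$ be the projection. The character $\chi(b)=\det(\Ad(b)|_\fn)$ of $B$ restricts on $A$ to the sum $2\rho$ of the positive roots, and $|\chi|=\delta$. Define
\[
D(g)=\det\bigl(\pr\circ\Ad(\dot w_0^{-1}g)|_{\fn}\bigr),\qquad g\in G.
\]
This is a Pl\"ucker coordinate of the subspace $\Ad(g)\fn\subset\fg$. For $b\in B$, the element $\dot w_0^{-1}b\dot w_0$ preserves $\ker(\pr)$ and acts on $\fg/\ker(\pr)$ with determinant $\chi(b)^{-1}$. Hence
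\begin{equation}\label{eq-equiv}
D(b_1gb_2)=\chi(b_1)^{-1}D(g)\chi(b_2)\quad(b_1,b_2\in B),\qquad D(\dot w_0)=1.
\end{equation}
In particular, $|D(n_1\dot w_0tn_2)|=\delta(t)$.

The open Bruhat cell has full measure in $G$. In the coordinates $g=n_1\dot w_0tn_2=b\dot w_0n_2$ on this cell, a Haar measure is given by
\begin{equation}\label{eq-Haar}
dg=\delta(t)\,dn_1\,dt\,dn_2=d_lb\,dn_2,
\end{equation}
where $d_lb$ is a left Haar measure on $B$. The measure $\delta(b)\,d_lb$ is right invariant.

\begin{thm}[{Convergence of intertwining integrals; \cite[\S3]{Cas80}, \cite[Proposition IV.2.1]{Wal03}}]\label{thm-GK}
Let $\kappa>1/2$, and let $f$ be a locally constant function on $G$ with $f(bg)=\delta(b)^\kappa f(g)$ for all $b\in B$ and $g\in G$. Then $\int_N|f(\dot w_0n)|\,dn<\infty$.
\end{thm}

For $T>0$, put $\Omega_T=\{g\in K:|D(g)|=T\}$.

\begin{cor}[Trivial bound]\label{cor-trivial}
For every $\sigma<1/2$, we have $\vol(\Omega_T)\ll T^\sigma$.
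\end{cor}

\begin{proof}
The function $f(g)=\int_B1_K(bg)\delta(b)^\sigma\,d_lb$ is right $K$-invariant and satisfies $f(bg)=\delta(b)^{1-\sigma}f(g)$. Since $|D(b\dot w_0n)|=\delta(b)^{-1}$, formula \eqref{eq-Haar} and Theorem \ref{thm-GK} give
\[
T^{-\sigma}\vol(\Omega_T)\le\int_K|D(g)|^{-\sigma}\,dg=\int_Nf(\dot w_0n)\,dn<\infty.\qedhere
\]
\end{proof}

\subsection{The phase as a logarithmic derivative}

Fix a character $\psi_F$ of $F$ that is trivial on $\CO$ but not on $\fp^{-1}$. Let $\Delta$ be the set of simple roots. For $\alpha\in\Delta$, choose a root vector $e_\alpha\in\fg_\alpha$, and let $x_\alpha(n)$ be the coefficient of $e_\alpha$ in $\log n$. As $\psi$ is generic, we can scale the $e_\alpha$ so that
\[
\psi(n)=\psi_F(\lambda(n)),\qquad\lambda(n)=\sum_{\alpha\in\Delta}x_\alpha(n).
\]
Choose $e_{-\alpha}\in\fg_{-\alpha}$ so that $[e_\alpha,e_{-\alpha}]$ is the coroot $H_\alpha\in\fa$. Put
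\[
Y=c\sum_{\alpha\in\Delta}e_{-\alpha},\qquad P_g(s)=D(g\exp(sY)),
\]
where $c\in\CO\setminus\{0\}$ is so small that $\exp(sY)\in K$ for all $s\in\CO$. For a polynomial $P$, let $\|P\|$ be the largest absolute value of its coefficients.

\begin{prop}\label{prop-P}
The functions $P_g$ have the following properties.
\begin{enumerate}
\item Each $P_g$ is a polynomial of degree at most $M$, whose coefficients are continuous in $g$.
\item If $g=n_1\dot w_0tn_2$, then $P_g'(0)/P_g(0)=2c\,\lambda(n_2)$.
\item $P_g\ne0$ for every $g\in G$. Consequently, $\|P_g\|\gg1$ for $g\in K$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The function $D$ is a matrix coefficient of $\bigwedge^{\dim\fn}\fg$. The weights of this representation have heights between $-\hgt(2\rho)$ and $\hgt(2\rho)$, and $Y$ lowers the height by one. So $Y^{M+1}$ acts by zero.

(2) Put $X=\Ad(n_2)Y$. By \eqref{eq-equiv}, $P_g(s)/P_g(0)=D(\dot w_0\exp(sX))$. The derivative at $s=0$ is the trace of $\pr\circ\ad(X)|_\fn$. Root vectors shift weights and so contribute nothing to this trace. It therefore equals $2\rho(X_\fa)$, where $X_\fa$ is the component of $X$ in $\fa$. Taking the part of height zero in $X=\exp(\ad\log n_2)Y$, we find
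\[
X_\fa=\Bigl[\sum_{\alpha\in\Delta}x_\alpha(n_2)e_\alpha,\,Y\Bigr]=c\sum_{\alpha\in\Delta}x_\alpha(n_2)H_\alpha.
\]
The claim follows because $2\rho(H_\alpha)=2$.

(3) We work over an algebraic closure of $F$. The Bruhat cells are locally closed and finite in number, so one cell $B\dot wB$ contains $g\exp(sY)$ for all but finitely many $s$. Take such a value $s_0$, and write $g\exp(s_0Y)=b_1\dot wb_2$. Then
\[
\exp(s\,\Ad(b_2)Y)=\dot w^{-1}b_1^{-1}\,g\exp((s_0+s)Y)\,b_2^{-1}\in(\dot w^{-1}B\dot w)B
\]
for $s$ in a Zariski neighbourhood of $0$. The variety on the right is an orbit of $\dot w^{-1}B\dot w\times B$, and its tangent space at $1$ is $\Ad(\dot w^{-1})\fb+\fb$. Hence this space contains $\Ad(b_2)Y$.

Now $\Ad(N)$ fixes each $e_{-\alpha}$ modulo $\fb$, and $\Ad(A)$ rescales it. So $\Ad(b_2)Y$ has a nonzero component in $\fg_{-\alpha}$ for every $\alpha\in\Delta$. This forces $w\alpha<0$ for all $\alpha\in\Delta$, that is, $w=w_0$. By \eqref{eq-equiv}, $P_g(s_0)\neq0$. The last assertion follows from (1) and the compactness of $K$.
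\end{proof}

\section{Estimates in one variable}\label{sec-one}

\subsection{Small values of polynomials}

The following estimate is standard; compare \cite{KT07}.

\begin{lem}\label{lem-small}
Let $k\ge1$ and $0<\theta<1/k$. Uniformly in nonzero $Q\in F[s]$ of degree at most $k$ and in $T>0$,
\[
\int_\CO|Q(s)|^{-\theta}\,ds\ll\|Q\|^{-\theta},\qquad
\vol\{s\in\CO:|Q(s)|\le T\}\ll(T/\|Q\|)^\theta.
\]
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_l$ be the roots of $Q$ in $\overline F$ of absolute value at most $1$, listed with multiplicity. The norm $\|\cdot\|$ is multiplicative by Gauss's lemma, so $|Q(s)|=\|Q\|\prod_j|s-\xi_j|$ for $s\in\CO$. Let $s_j$ be a point of $\CO$ nearest to $\xi_j$. The ultrametric inequality gives $|s-s_j|\le|s-\xi_j|$ on $\CO$, whence
\[
\|Q\|^\theta|Q(s)|^{-\theta}\le\prod_j|s-s_j|^{-\theta}\le1+\sum_j|s-s_j|^{-k\theta}.
\]
The integral of the right side is at most $1+k\int_\CO|s|^{-k\theta}ds<\infty$. This is the first bound, and the second follows by Markov's inequality.
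\end{proof}

For the rest of the paper, fix $0<\eta<1/M$ and put
\[
h(y)=\max\{1,|y|\}^{-\eta},\qquad y\in F.
\]

\subsection{An oscillatory integral}

\begin{lem}\label{lem-osc}
Fix an integer $e\ge1$. Uniformly in $x,y\in F$,
\[
\Bigl|\int_{1+\fp^e}\psi_F(xz^2+yz^{-2})\,dz\Bigr|\ll h(y).
\]
\end{lem}

\begin{proof}
Put $L=\max\{|x|,|y|\}$. We may assume $L\ge q^{2e}$, since otherwise $h(y)\gg1$. Let $j\ge e$ be the least integer with $q^{2j}\ge L$. For $u\in\fp^j$ we have $(1+u)^{\pm2}\equiv1\pm2u\pmod{\fp^{2j}}$. The substitution $z\mapsto z(1+u)$ therefore multiplies the integrand by $\psi_F(2u(xz^2-yz^{-2}))$. After averaging over $u\in\fp^j$, only the points with $|2(xz^4-y)|\le q^j$ remain. By Lemma \ref{lem-small} with $k=4$ and $\theta=2\eta$, their measure is $\ll(q^j/L)^{2\eta}\ll L^{-\eta}\le h(y)$.
\end{proof}

\subsection{Logarithmic derivatives}

The next lemma is the source of the power saving.

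\begin{lem}\label{lem-log}
Let $P\in F[s]$ have degree at most $M$, let $T>0$, and put $E=\{s\in\CO:|P(s)|=T\}$. Then, uniformly in $P$ and $T$,
\[
\int_Eh\Bigl(\frac{P'(s)}{P(s)}\Bigr)\,ds\ll\vol(E)^{1+\eta}.
\]
\end{lem}

\begin{proof}
The open set $E$ is the disjoint union of the maximal balls that it contains. Let $s_0+\beta\CO$ be one of them. Its measure is $|\beta|\le\vol(E)$, so it suffices to show that the integral over this ball is $\ll|\beta|^{1+\eta}$. This is clear if the ball is $\CO$, because $h\le1$.

Otherwise, write $Q(u)=P(s_0+\beta u)=\sum_ja_ju^j$, so that $|a_0|=T$. The larger ball $s_0+\beta\fp^{-1}$ lies in $\CO$ but not in $E$. Thus $|Q|$ is not constant on $\fp^{-1}$, and $|a_j|q^j\ge T$ for some $1\le j\le M$. Since $F$ has characteristic zero, it follows that $\|Q'\|\ge|ja_j|\gg T$. Using $h(y)\le|y|^{-\eta}$ and applying Lemma \ref{lem-small} to $Q'$, we obtain
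\[
\int_{s_0+\beta\CO}h\Bigl(\frac{P'(s)}{P(s)}\Bigr)\,ds
\le|\beta|\int_\CO\Bigl(\frac{|\beta|\,T}{|Q'(u)|}\Bigr)^\eta du\ll|\beta|^{1+\eta}.\qedhere
\]
\end{proof}

\section{Bounding Kloosterman sums}\label{sec-proof}

We now carry out the two steps described in the introduction. They are linked by the integral
\[
J(T)=\int_{\Omega_T}h\Bigl(\frac{P_g'(0)}{P_g(0)}\Bigr)\,dg.
\]

\subsection{Stevens' trick}

\begin{prop}\label{prop-step1}
For $t\in A$ and $T=\delta(t)$, we have $|\Kl(t)|\ll T^{-1}J(T)$.
\end{prop}

\begin{proof}
The map $(n_1,n_2)\mapsto n_1\dot w_0tn_2$ is injective, and each class in $X_K(\dot w_0t)$ corresponds to a set $(N\cap K)n_1\times n_2(N\cap K)$ of measure $1$. Hence
\[
\Kl(t)=\int_{N\times N}1_K(n_1\dot w_0tn_2)\,\psi_F\bigl(\lambda(n_1)+\lambda(n_2)\bigr)\,dn_1\,dn_2.
\]
Put $a_z=\prod_{\gamma\in\Phi^+}\gamma^\vee(z)$, and fix $e\ge1$ such that $a_z\in K$ for all $z\in1+\fp^e$. We have $\alpha(a_z)=z^2$ for $\alpha\in\Delta$, and $a_z\dot w_0=\dot w_0a_z^{-1}$. Thus
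\[
a_z(n_1\dot w_0tn_2)a_z=(a_zn_1a_z^{-1})\,\dot w_0t\,(a_z^{-1}n_2a_z).
\]
So the substitution $(n_1,n_2)\mapsto(a_zn_1a_z^{-1},a_z^{-1}n_2a_z)$ preserves the factor $1_K$. It also preserves the measure, and it turns the phase into $z^2\lambda(n_1)+z^{-2}\lambda(n_2)$. Averaging over $z\in1+\fp^e$ and applying Lemma \ref{lem-osc} gives
\[
|\Kl(t)|\ll I(t):=\int_{N\times N}1_K(n_1\dot w_0tn_2)\,h(\lambda(n_2))\,dn_1\,dn_2.
\]

Consider the compact open subgroup $A'=A\cap\dot w_0^{-1}K\dot w_0$ of $A$. For $a\in A'$, the element $k=\dot w_0a\dot w_0^{-1}$ lies in $A\cap K$, and $n_1\dot w_0tan_2=k(k^{-1}n_1k)\dot w_0tn_2$. Since $\delta(a)=\delta(k)=1$, it follows that $I(ta)=I(t)$. Therefore
\[
\vol(A')\,T\,I(t)=\int_{tA'}\delta(t')I(t')\,dt'\le J(T).
\]
The inequality follows from \eqref{eq-Haar}, Proposition \ref{prop-P}(2) and $h(y)\le h(2cy)$.
\end{proof}

\subsection{The unipotent average}

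\begin{prop}\label{prop-step2}
For $T>0$, we have $J(T)\ll T^{\eta^2}\vol(\Omega_T)$.
\end{prop}

\begin{proof}
For $g\in K$, put $E_g=\{s\in\CO:|P_g(s)|=T\}$. Proposition \ref{prop-P}(1),(3) and Lemma \ref{lem-small} give $\vol(E_g)\ll T^\eta$, uniformly in $g$.

For $s\in\CO$, the translation $g\mapsto g\exp(sY)$ preserves $K$ and its Haar measure, and it replaces $P_g(u)$ by $P_g(s+u)$. Making this substitution and integrating over $s\in\CO$, we get
\[
J(T)=\int_K\int_{E_g}h\Bigl(\frac{P_g'(s)}{P_g(s)}\Bigr)\,ds\,dg,\qquad
\vol(\Omega_T)=\int_K\vol(E_g)\,dg.
\]
By Lemma \ref{lem-log}, the inner integral in $J(T)$ is $\ll\vol(E_g)^{1+\eta}\ll T^{\eta^2}\vol(E_g)$. Integration over $g$ gives the result.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\eta$ with $\sqrt\varepsilon<\eta<1/M$, and put $\sigma=1/2+\varepsilon-\eta^2<1/2$. Let $t\in A$ and $T=\delta(t)$. Propositions \ref{prop-step1} and \ref{prop-step2} and Corollary \ref{cor-trivial} give
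\[
|\Kl(t)|\ll T^{-1}J(T)\ll T^{-1+\eta^2}\vol(\Omega_T)\ll T^{-1+\eta^2+\sigma}=\delta(t)^{-1/2+\varepsilon}.\qedhere
\]
\end{proof}

\end{document}
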